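\documentclass[10pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\PMod}{PMod}
\newcommand{\nid}{\noindent}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\textbf{Least common multiples in mapping class groups\\ and the entropy of Brunnian maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid A mapping class of a punctured surface is Brunnian if it becomes trivial when any one puncture is filled in. We show that the least entropy of a Brunnian pseudo-Anosov map of a surface of genus $g$ with $p\geq 5$ punctures is comparable to $p+\log(g+1)$, with absolute constants. The previous lower bound in terms of $p$, due to Farb, Leininger and Margalit, was $\log(p/4)$. Our examples are common multiples of Dehn twists in the sense of Bou-Rabee and McReynolds. The matching lower bound comes from an exponential estimate for the intersection numbers of simple closed curves.
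\end{abstract}

\nid MSC classes: 57K20, 37E30, 20F36
\vskip.05in
\nid keywords: \emph{Brunnian braids, dilatation, least common multiples, mapping class groups.}

\section{Introduction}

\nid This article measures how complicated a mapping class must be in order to lie in many normal subgroups at once. Bou-Rabee and McReynolds \cite{BM} studied the corresponding problem in free groups, with word length as the measure, in order to quantify residual finiteness. We carry their idea to mapping class groups, where the natural measure is entropy.\smallskip

\nid Let $S_{g,p}$ be the oriented surface of genus $g$ with $p$ punctures, and let $\PMod(S_{g,p})$ be its pure mapping class group. A pseudo-Anosov element $f$ has a dilatation $\lambda(f)>1$, and its entropy is $\log\lambda(f)$. For a subgroup $H$, set
\[ L(H)=\min\{\log\lambda(f)~:~f\in H \text{ is pseudo-Anosov}\}. \]
Filling in a puncture defines a homomorphism $\PMod(S_{g,p})\to\PMod(S_{g,p-1})$. The \emph{Brunnian subgroup} $\Brun(S_{g,p})$ is the intersection of the $p$ kernels.\smallskip

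\nid \textbf{Question 1.} \emph{How fast does $L(\Brun(S_{g,p}))$ grow with $p$ and $g$?}\smallskip

\nid For the full mapping class group of a closed surface, Penner \cite{Pen} showed that the least entropy is comparable to $1/g$. Farb, Leininger and Margalit \cite{FLM} found that algebraic constraints force much larger entropy. In particular, they proved that
\begin{equation}\label{FLMBound}
L(\Brun(S_{g,p}))>\log(p/4)\qquad (g\geq 0,\ p\geq 5).
\end{equation}
To our knowledge, the dependence on $p$ in (\ref{FLMBound}) has not been improved. When $p=1$ the Brunnian subgroup is the point-pushing subgroup, and its least entropy is comparable to $\log g$ by work of Dowdall \cite{Dow} and Aougab--Taylor \cite{AT}. Our main result answers Question 1 in both parameters.

\begin{thm}\label{Main}
For all $g\geq 0$ and $p\geq 5$,
\[ (p-8)\log 2<L(\Brun(S_{g,p}))<4p\log 2+4\log(2g+1). \]
Moreover, $L(\Brun(S_{g,p}))$ lies between two absolute positive multiples of $p+\log(g+1)$.
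\end{thm}

\nid Thus the least Brunnian dilatation is exponential in $p$, whereas (\ref{FLMBound}) bounds it below by a linear function. On the sphere, every nontrivial Brunnian class is pseudo-Anosov by Whittlesey \cite{Wh}, so there the lower bound holds for all nontrivial elements.\smallskip

\nid The upper bound comes from least common multiples. Following \cite{BM}, a common multiple of a finite subset of a group is a nontrivial element that lies in the normal closure of each member. By nesting commutators, \cite[Proposition 4.1]{BM} gives $n$ nontrivial elements of length at most $d$ in a nonabelian free group a common multiple of length at most $6dn^2$. (For a free basis, common multiples are the Brunnian words of \cite{GG} and the picture-hanging words of \cite{Dem}.) Each of our $p$ kernels contains a Dehn twist, and a common multiple of these twists is Brunnian. We choose the twists so that most pairs commute. The nested commutator can then be replaced by one of linear length whose dilatation can be computed exactly.\smallskip

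\nid The lower bound rests on a second question, which involves no dynamics.\smallskip

\nid \textbf{Question 2.} \emph{How often must two simple closed curves cross if filling in any one of $m$ given punctures allows them to be pulled apart?}\smallskip

\nid Each of these punctures lies in a bigon of its own. This gives a bound that is linear in $m$, of the kind that underlies (\ref{FLMBound}). We show that the effects of the different punctures multiply.

\begin{thm}\label{Curves}
Let $b,c$ be essential simple closed curves on $S_{g,p}$, $p\geq 5$, with geometric intersection number $i(b,c)>0$. Suppose that there are $m$ punctures such that $b$ and $c$ can be isotoped to be disjoint after any one of them is filled in. Then
\[ i(b,c)\geq 2^{m-3}. \]
If $b$ and $c$ are homologous in $S_{g,p}$, then $i(b,c)\geq 2^{m-2}$.
\end{thm}

\nid This is sharp to within a factor of two: Section \ref{Upper} gives a pair on $S_{0,p}$ with $m=p$ and $i(b,c)=2^{p-2}$. Theorem \ref{Curves} also controls maps that are Brunnian with respect to only some of the punctures.

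\begin{thm}\label{Partial}
Let $p\geq 5$ and let $f\in\PMod(S_{g,p})$ be pseudo-Anosov. If $f$ lies in at least $m\geq 4$ of the $p$ kernels above, then $\lambda(f)\geq 2^{m-2}/60$.
\end{thm}

\nid Recall that a pure braid is Brunnian if deleting any one strand leaves the trivial braid.

\begin{cor}\label{Braids}
For $n\geq 4$, the least entropy of a pseudo-Anosov Brunnian braid on $n$ strands lies strictly between $(n-8)\log 2$ and $4n\log 2$.
\end{cor}

\nid The passage from intersection numbers to dilatations through a shortest curve is the method of \cite{FLM}; we prove the version we need in Section \ref{Prelim}. The dependence on $g$ in the lower bound is due to Dowdall. The new ingredient in the lower bound is Theorem \ref{Curves}. Its proof was suggested by the rank bound $2^d$ for multigraded differential modules \cite{BD}, and it has a three-dimensional relative in the analysis of the Chinese rings by Przytycki and Sikora \cite{PS}. Neither result is used. We do not determine the best constant in front of $p$, which for fixed $g$ our bounds place between $\log 2$ and $4\log 2$.

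\section{Curves and dilatations}\label{Prelim}

\nid This section collects the standard tools and proves one estimate relating dilatation to intersection number.

\paragraph{\textbf{Notation.}} Throughout, $S=S_{g,p}$ with $p\geq 5$, and $\ol S$ is the closed surface obtained by filling in all punctures. For a puncture $x$, we write $S^x=S\cup\{x\}$, and $e_x\in H_1(S;\Z)$ is the class of a small positively oriented loop around $x$. The only relation among these classes is $\sum_x e_x=0$. The kernel of $H_1(S;\Z)\to H_1(S^x;\Z)$ is $\Z e_x$.

A \emph{curve} is a simple closed curve. It is \emph{essential} if it bounds no disc with at most one puncture. Two curves \emph{fill} $S$ if every essential curve has positive intersection number with one of them. A \emph{bigon} is an unpunctured disc bounded by one subarc of each of two curves. The Dehn twist about $a$ is $T_a$.

\paragraph{\textbf{1. Basic facts.}} The following can be found in \cite[Chapters 1, 3 and 14]{FM}. Part (c) is Thurston's construction \cite{Th}.

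\begin{lemma}\label{Basic}
\begin{itemize}
\item[(a)] Two transverse curves, or a curve and a properly embedded arc, fail to be in minimal position exactly when they bound a bigon whose interior misses both. If two curves are in minimal position, then any lift of one to the universal cover meets any lift of the other at most once. Hyperbolic geodesics are in minimal position, and a minimal position of two non-isotopic essential curves is unique up to ambient isotopy.
\item[(b)] For essential curves $a,u,v$, we have $|i(T_a(u),v)-i(a,u)\,i(a,v)|\leq i(u,v)$.
\item[(c)] Suppose $b,c$ fill $S$ and $\mu=i(b,c)$. Then
\[ T_c\mapsto\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad T_b\mapsto\begin{pmatrix}1&0\\-\mu&1\end{pmatrix} \]
defines a projective representation of $\langle T_b,T_c\rangle$. An element with hyperbolic image is pseudo-Anosov, and its dilatation is the spectral radius of that image.
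\end{itemize}
\end{lemma}

\nid The commutator of the matrices in (c) has trace $\mu^4+2$. So for a filling pair, $[T_c,T_b]$ is pseudo-Anosov and
\begin{equation}\label{CommutatorBound}
\lambda([T_c,T_b])<\mu^4+2<(2\mu)^4.
\end{equation}

\paragraph{\textbf{2. A curve that is moved little.}} The next proposition is a variant of an estimate in \cite{FLM}. We have not tried to optimize the constant.

\begin{prop}\label{Short}
If $f\in\PMod(S)$ is pseudo-Anosov with dilatation $\lambda$, then some essential curve $c$ satisfies $i(c,f(c))\leq 60\lambda$.
\end{prop}

\begin{proof}
The invariant foliations of $f$ define a singular Euclidean metric on $\ol S$ in which the pseudo-Anosov representative is $\lambda$--Lipschitz. Let $\ell$ be the infimum of the lengths of essential curves in $S$. Every sufficiently short loop lies in a disc with at most one puncture, so $\ell>0$.

Choose an essential curve $c$ of length less than $5\ell/4$. Its image $c'$ has length less than $5\lambda\ell/4$ and is not isotopic to $c$. After a small perturbation, the two curves are piecewise linear, transverse, and miss the cone points. If they bound an innermost bigon, we remove it by replacing its longer side with a parallel copy of its shorter side. This raises neither length by more than an arbitrarily small amount. We may therefore assume that $c,c'$ are in minimal position and still satisfy the two length bounds.

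Cut $c$ into $5$ arcs and $c'$ into $\lceil 5\lambda\rceil$ arcs, all of length less than $\ell/4$, with no cut at a crossing. We will show that an arc $\sigma$ of $c$ crosses an arc $\sigma'$ of $c'$ at most twice. This gives $i(c,c')\leq 10\lceil 5\lambda\rceil\leq 60\lambda$.

Suppose that $\sigma$ meets $\sigma'$. The connected graph $G=\sigma\cup\sigma'$ has length less than $\ell/2$. A curve that closely follows $G$, using each side of each edge at most once, has length less than $\ell$ and so is inessential. In particular, each boundary curve of a thin neighborhood of $G$ bounds a disc with at most one puncture. Either one of these discs contains $G$, or every face of $G$ is a disc with at most one puncture.

The second alternative is impossible. Take a shortest sequence of faces, consecutive ones sharing an edge, that joins two different punctured faces. These faces, joined across one edge for each consecutive pair, form an open disc with exactly two punctures. A curve just inside its boundary uses each side of each edge at most once, and it is essential because $p\geq 5$.

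So $G$ lies in a disc $\Delta$ with at most one puncture. Give $S$ a complete hyperbolic metric of finite area. Lift $\sigma,\sigma'$ into a single component of the preimage of $\Delta$ in the upper half-plane, and extend these lifts to lifts $\wt c,\wt c'$ of the curves. If $\Delta$ is unpunctured, Lemma \ref{Basic}(a) allows only one crossing. Otherwise we may assume that the stabilizer of the component is generated by $z\mapsto z+1$. Each crossing of $\sigma$ and $\sigma'$ then lifts to a crossing of $\wt c$ with some $\wt c'+j$, $j\in\Z$. For each $j$ there is at most one such crossing. If there is one, an endpoint of $\wt c$ lies in the real interval bounded by the endpoints of $\wt c'+j$. Since $c'$ is simple, these intervals are pairwise disjoint. Hence at most two values of $j$ occur.
\end{proof}

\paragraph{\textbf{3. The dependence on genus.}} Dowdall \cite{Dow} proved the following. Let $3g+n>3$, and let $\gamma$ be a filling loop on $S_{g,n}$ that is not a proper power and has self-intersection number $k$. Then pushing a marked point along $\gamma$ gives a pseudo-Anosov map of dilatation at least $(k+1)^{1/5}$.

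\begin{cor}\label{Genus}
If $g\geq 1$, then every pseudo-Anosov $f\in\Brun(S)$ satisfies $\lambda(f)\geq(2g)^{1/5}$.
\end{cor}

\begin{proof}
By the Birman exact sequence, $f$ pushes one puncture along a loop in $S_{g,p-1}$. This loop fills, since $f$ is pseudo-Anosov \cite{Kra}. Replacing it by a root that is not a proper power does not increase the dilatation. A filling loop with $k$ double points cuts $\ol S$ into $r\geq 1$ discs, and $r-k=2-2g$. Hence $k+1\geq 2g$, and Dowdall's theorem applies.
\end{proof}

\section{Least common multiples}\label{LCM}

\nid The construction of \cite{BM} uses the fact that a commutator dies whenever either of its entries does. A commutator also dies when its two entries come to commute, and we exploit this as well. Call a sequence $\gamma_0,\dots,\gamma_n$ in a group a \emph{chain} if $\gamma_j$ and $\gamma_k$ commute whenever $|j-k|\geq 2$.

\begin{lemma}\label{Chain}
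Let $\gamma_0,\dots,\gamma_n$ be a chain with $n\geq 1$, and set $\eta=\gamma_1\cdots\gamma_{n-1}$. The word
\[ \delta=[\gamma_0,\ \eta\gamma_n\eta^{-1}], \]
which has length $4n$, lies in the normal closure of each $\gamma_k$.
\end{lemma}

\begin{proof}
Work modulo the normal closure of $\gamma_k$. The cases $k=0$ and $k=n$ are clear. For $0<k<n$, the element $\eta\gamma_n\eta^{-1}$ is the conjugate by $\gamma_1\cdots\gamma_{k-1}$ of some $y\in\langle\gamma_{k+1},\dots,\gamma_n\rangle$. Since $y$ commutes with $\gamma_0,\dots,\gamma_{k-1}$, we obtain $\delta=[\gamma_0,y]=1$.
\end{proof}

\nid For Dehn twists, $\delta$ is a commutator of just two twists, and the intersection number of their curves is explicit.

\begin{lemma}\label{Product}
Let $u_0,\dots,u_n$ be essential curves with $i(u_j,u_k)=0$ for $|j-k|\geq 2$, and set $b=T_{u_1}\cdots T_{u_{n-1}}(u_n)$. Then $[T_{u_0},T_b]$ lies in the normal closure of each $T_{u_k}$, and
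\[ i(b,u_0)=\prod_{k=1}^n i(u_{k-1},u_k). \]
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{Chain}. For the second, set $b_n=u_n$ and $b_k=T_{u_k}(b_{k+1})$, so that $b=b_1$. The curve $u_{k-1}$ can be made disjoint from $u_{k+1},\dots,u_n$, and so $i(b_{k+1},u_{k-1})=0$. Lemma \ref{Basic}(b) then gives
\[ i(b_k,u_{k-1})=i(u_k,u_{k-1})\,i(b_{k+1},u_k), \]
and the formula follows by descending induction on $k$.
\end{proof}

\section{Brunnian maps of small entropy}\label{Upper}

\nid We now apply Section \ref{LCM} to prove the upper bound in Theorem \ref{Main}. Join the punctures $x_1,\dots,x_p$ by an embedded path made of arcs $s_k$ from $x_k$ to $x_{k+1}$. Let $a_k$ be the boundary of a thin neighborhood of $s_k$. Then $i(a_k,a_{k+1})=2$, and $i(a_j,a_k)=0$ for $|j-k|\geq 2$. Filling in either $x_k$ or $x_{k+1}$ kills $T_{a_k}$. Consequently, any common multiple of $T_{a_1},\dots,T_{a_{p-1}}$ is Brunnian.

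\paragraph{\textbf{1. The sphere.}}

\begin{prop}\label{Sphere}
Let $g=0$, $c=a_1$ and $b=T_{a_2}\cdots T_{a_{p-2}}(a_{p-1})$. Then $i(b,c)=2^{p-2}$, the curves $b,c$ fill $S$, and they can be made disjoint in $S^x$ for every puncture $x$. The map $[T_c,T_b]$ is a Brunnian pseudo-Anosov map of dilatation less than $2^{4(p-1)}$.
\end{prop}

\begin{proof}
Lemma \ref{Product}, applied to $a_1,\dots,a_{p-1}$, gives the intersection number and shows that $[T_c,T_b]$ is Brunnian. In $S^x$, therefore, either one of the two curves is peripheral, or both are essential and their twists commute. In both cases they can be made disjoint.

Put $b,c$ in minimal position in $S$. By Lemma \ref{Basic}(a), some face of $b\cup c$ is a bigon in $S^x$. It is not a bigon in $S$, so it contains $x$, and it contains no other puncture. Thus each puncture is alone in its face. Since $b\cup c$ is connected and $\ol S$ is a sphere, all faces are discs. So $b,c$ fill, and (\ref{CommutatorBound}) applies.
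\end{proof}

\paragraph{\textbf{2. Positive genus.}} When $g\geq 1$, we add one curve to the chain in order to reach the handles.

\begin{lemma}\label{Spiral}
For $g\geq 1$, there are a noncontractible curve $c$ and a transverse simple arc $s$ in $\ol S$, with $1\leq|c\cap s|\leq 2g+1$, such that:
\begin{itemize}
\item[(i)] each lift of $s$ to the universal cover of $\ol S$ meets each lift of $c$ at most once;
\item[(ii)] every loop that misses $c\cup s$ is contractible in $\ol S$.
\end{itemize}
\end{lemma}

\begin{proof}
The surface $\ol S$ carries a filling pair $c,c^*$ in minimal position with at most $2g$ crossings. Indeed, the least possible number is $2g-1$ for $g\neq 2$ and $4$ for $g=2$; see \cite{AH}. The curve $c$ cuts a thin annulus around $c^*$ into rectangles. Let $s$ spiral monotonically around this annulus, starting just before one of the cuts and stopping just after crossing that cut for the second time.

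Property (i) holds because a lift of $c$ meets a lift of $c^*$ at most once. The arc $s$ runs through every rectangle from one cut to the next. A loop missing $c\cup s$ therefore cannot cross the annulus, and so it can be homotoped off $c\cup c^*$. This gives (ii).
\end{proof}

\nid Take $s_1=s$, and place $x_3,\dots,x_p$ and $s_2,\dots,s_{p-1}$ in a small disc near $x_2$ that misses $c$. Set
\[ b=T_{a_1}\cdots T_{a_{p-2}}(a_{p-1}). \]

\begin{prop}\label{HigherGenus}
The curves $b,c$ fill $S$, and $i(b,c)\leq 2^{p-1}(2g+1)$. The map $[T_c,T_b]$ is a Brunnian pseudo-Anosov map of dilatation less than $2^{4p}(2g+1)^4$.
\end{prop}

\begin{proof}
Let $N$ be a thin disc neighborhood of $s_1\cup\dots\cup s_{p-1}$. It contains all the punctures and may be assumed to contain $a_1,\dots,a_{p-1}$ and $b$. The curve $c$ meets $N$ in parallel arcs, each separating $x_1$ from the other punctures.

There is no bigon between $c$ and $\partial N$ inside $N$. A bigon outside $N$ would lift to the universal cover of $\ol S$ and contradict Lemma \ref{Spiral}(i). So $c$ and $\partial N$ are in minimal position. The same argument applies to $c$ and $a_1$, whence $i(c,a_1)=2|c\cap s|$. Lemma \ref{Product}, applied to $c,a_1,\dots,a_{p-1}$, now shows that $[T_c,T_b]$ is Brunnian and that
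\[ 0<i(b,c)=2^{p-1}|c\cap s|\leq 2^{p-1}(2g+1). \]
By (\ref{CommutatorBound}), it remains only to show that $b,c$ fill.

Fix a complete hyperbolic metric of finite area on $S$, and make $b$, $c$ and $\partial N$ geodesic. By Lemma \ref{Basic}(a), this does not change the configuration of $c$ and $N$. Let $\tau$ be an arc of $c\cap N$. Since $b$ crosses $c$ and all these arcs are parallel, $b$ crosses $\tau$.

After any puncture $x_k$ is filled in, $b$ can be isotoped off $\tau$ within $N$. For $k\geq p-1$, this holds because $b$ becomes peripheral. For $k\leq p-2$, the twist $T_{a_k}$ dies. Then $b$ becomes $T_{a_{k+1}}\cdots T_{a_{p-2}}(a_{p-1})$, which lies near $s_2\cup\dots\cup s_{p-1}$.

As in Proposition \ref{Sphere}, it follows that each puncture is alone in a face of $b\cup\tau$ in $N$, and that this face is bounded by one arc of $b$ and one arc of $\tau$. The graph $b\cup\tau\cup\partial N$ is connected, and $\tau$ separates $N$. So every other face in $N$ is an unpunctured disc that meets $\partial N$ in at most one arc.

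Suppose that a simple closed geodesic $d$ misses $b\cup c$. Then $d\neq\partial N$, since $\partial N$ meets $c$. A component of $d\cap N$ would lie in one of the faces just described, so it would either be an inessential curve or form a bigon with $\partial N$. Hence $d$ misses $N$. By Lemma \ref{Spiral}(ii), $d$ bounds a disc in $\ol S$. As $d$ is essential in $S$, this disc contains a puncture. It therefore contains the connected set $N\cup c$, which is impossible because $c$ is noncontractible in $\ol S$.
\end{proof}

\section{The proof of Theorem \ref{Curves} and the lower bounds}\label{Lower}

\nid We first describe the strategy. Each crossing of $b$ and $c$ receives a label in a quotient of $H_1(S;\Q)$. We show that, starting from any label, one can reach a different label by moving in the direction $e_x$, for each of the given punctures $x$. A finite set with this property in $r$ independent directions has at least $2^r$ elements. The simplicity of the curves enters through the Jordan curve theorem: an embedded loop winds around all the points it encloses with the same sign, so their contributions cannot cancel.

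\begin{proof}[Proof of Theorem \ref{Curves}]
Put $b,c$ in minimal position, orient them, and set
\[ V=H_1(S;\Q)/\langle[b],[c]\rangle. \]
The classes $e_x$ of the $m$ given punctures span a subspace of $H_1(S;\Q)$ of dimension at least $m-1$. So there is a set $F$ of these punctures whose classes are linearly independent in $V$, with $|F|\geq m-3$. If $b$ and $c$ are homologous, we can take $|F|\geq m-2$. We will prove that $|b\cap c|\geq 2^{|F|}$.

Fix $z_0\in b\cap c$. For $z\in b\cap c$, let $h(z)\in V$ be the class of a loop that follows $b$ from $z_0$ to $z$ and returns along $c$. Different choices of loop differ by multiples of $[b]$ and $[c]$, so $h$ is well defined. Moreover, $h(y)-h(z)$ is the class of any loop that follows $b$ from $z$ to $y$ and returns along $c$.\smallskip

\nid \textbf{Claim.} \emph{For every $z\in b\cap c$ and $x\in F$, there is $y\in b\cap c$ such that $h(y)-h(z)$ is a nonzero multiple of $e_x$.}\smallskip

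\nid The claim suffices. Indeed, let $A$ be a finite nonempty subset of a vector space, and let $v_1,\dots,v_r$ be linearly independent. Suppose that each line $a+\Q v_j$, with $a\in A$, contains a second point of $A$. If $r\geq1$, then $A$ meets at least two cosets of the span of $v_1,\dots,v_{r-1}$, and each of these intersections satisfies the same hypothesis for $v_1,\dots,v_{r-1}$. By induction, $|A|\geq 2^r$. We apply this to $A=h(b\cap c)$.

\begin{proof}[Proof of Claim]
Let $\Pi$ be the universal cover of $S^x$, which is a plane. The curves $b,c$ are essential in $S$, so they are noncontractible in $S^x$, and their lifts to $\Pi$ are properly embedded lines. Choose a lift $\wt z$ of $z$, and let $\wt b,\wt c$ be the lifts through $\wt z$.

We first show that $\wt b$ and $\wt c$ meet more than once. By hypothesis and Lemma \ref{Basic}(a), the curve $b$ can be moved off $c$ in $S^x$ by a sequence of pushes across bigons. Each push removes two crossings and is stationary near all the others. Lift this isotopy to $\Pi$, and consider the push that removes $z$. The lift of its bigon with a corner at $\wt z$ has a second corner, which lies on $\wt c$ and on the current position of $\wt b$. No earlier push has moved that corner, so it also lies on the original line $\wt b$.

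We can therefore choose two points $\wt y_1,\wt y_2$ of $\wt b\cap\wt c$ that are consecutive along $\wt b$. Let $y_1,y_2\in b\cap c$ be their projections. The segments of $\wt b$ and $\wt c$ between $\wt y_1$ and $\wt y_2$ form a Jordan curve $J$. Let $k$ be the number of lifts of $x$ that $J$ encloses. If $k=0$, then $J$ projects to a loop that is contractible in $S$. Two lifts of $b$ and $c$ to the universal cover of $S$ would then meet twice, contrary to minimal position. So $k\geq 1$. In the complement of the lifts of $x$, the curve $J$ is homologous, up to an overall sign, to the sum of $k$ small positively oriented loops. Hence
\begin{equation}\label{Winding}
h(y_2)-h(y_1)=\pm k\,e_x\neq 0.
\end{equation}

For $j=1,2$, follow $\wt b$ from $\wt z$ to $\wt y_j$ and return along $\wt c$. This is a closed path in $\Pi$, so its projection is contractible in $S^x$. Thus $h(y_j)-h(z)\in\Z e_x$. By (\ref{Winding}), at least one of these two differences is nonzero.
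\end{proof}

\nid This establishes the claim and, with it, the theorem.
\end{proof}

\paragraph{\textbf{1. From curves to maps.}}

\begin{proof}[Proof of Theorem \ref{Partial}]
Let $c$ be the curve given by Proposition \ref{Short}, and set $b=f(c)$. The curves $b,c$ are not isotopic in $S$, because $f$ is pseudo-Anosov. They are isotopic in $S^x$ for each of the $m$ given punctures $x$, and in particular they can be made disjoint there.

We have $f_*[c]-[c]\in\Z e_x$ for each such $x$. The classes of two different punctures are independent, so $b$ and $c$ are homologous in $S$.

Next, $i(b,c)>0$. Otherwise, take $b,c$ disjoint. For each given $x$, they are noncontractible and isotopic in $S^x$, so they cobound an annulus there. This annulus is a component of $\ol S-(b\cup c)$ that contains $x$ and no other puncture. There would thus be at least $m\geq 4$ components, whereas two disjoint curves cut a surface into at most three.

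Theorem \ref{Curves} now yields $2^{m-2}\leq i(b,c)\leq 60\lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Theorem \ref{Partial} with $m=p$ gives the lower bound, since $60<2^6$. Propositions \ref{Sphere} and \ref{HigherGenus} give the upper bound.

For the last assertion, suppose first that $g\geq 1$. By Corollary \ref{Genus},
\[ L(\Brun(S_{g,p}))\geq\max\{(p-8)\log 2,\ \tfrac15\log(2g)\}, \]
which is at least an absolute positive multiple of $p+\log(g+1)$. When $g=0$, the bound $(p-8)\log 2$ suffices for $p\geq 9$, and (\ref{FLMBound}) covers $5\leq p\leq 8$.
\end{proof}

\paragraph{\textbf{2. Braids.}}

\begin{proof}[Proof of Corollary \ref{Braids}]
Collapsing the boundary of the disc to a puncture identifies the pure braid group on $n$ strands, modulo the full twist, with $\PMod(S_{0,n+1})$. This identification preserves dilatations and is compatible with deleting strands. The lower bound is therefore Theorem \ref{Partial} with $p=n+1$ and $m=n$.

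For the upper bound, lift the twists $T_b,T_c$ of Proposition \ref{Sphere} to pure braids, and let $\beta$ be the commutator of the lifts. Its dilatation is less than $2^{4n}$. Deleting any strand from $\beta$ leaves a power of the full twist. This power is also a commutator, so it has exponent sum zero and is trivial. Hence $\beta$ is Brunnian.
\end{proof}

\end{document}
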